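\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{nota}[theorem]{Notation}
\newtheorem*{theorem*}{Theorem}

\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\non}{non}

\title{On universal abelian $p$-groups of cardinality $\aleph_1$}
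\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuchs asked in which cardinals there is a universal abelian $p$-group for purity. Below $\aleph_\omega$ the answer was known except for $\aleph_1$ when the continuum hypothesis fails. We settle this case.

\begin{theorem*}
Assume \textup{GCH} and let $\kappa\geq\aleph_2$ be regular. There is a cardinal preserving forcing extension in which $2^{\aleph_0}=\kappa$ and, for every prime $p$, there is a universal abelian $p$-group for purity of cardinality $\aleph_1$.
\end{theorem*}

We also prove in ZFC that such a group yields a non-meager set of reals of cardinality $\aleph_1$. So its existence is independent of $2^{\aleph_0}=\kappa$.

The theorem extends to torsion modules over countable Dedekind domains. It also gives a first-order class of modules that has a universal model of cardinality $\aleph_1$ without being $\aleph_1$-Galois-stable.
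\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary: 20K10, 03E35. Secondary: 03C48, 03C55, 03C60, 03E17.}}

\tableofcontents

\section{Introduction}

Problem 5.1 of \cite[p.~181]{fuchs} asks for the cardinals $\lambda$ such that some abelian $p$-group of cardinality $\lambda$ contains a pure copy of every abelian $p$-group of cardinality at most $\lambda$.

Kucera and Mazari-Armida \cite[3.19]{kuma} gave a general sufficient condition for first-order classes of modules with joint embedding and amalgamation. For a countable ring the condition is that $\lambda^{\aleph_0}=\lambda$ or $\forall\mu<\lambda(\mu^{\aleph_0}<\lambda)$. Mazari-Armida \cite[3.6]{maz} showed that it also suffices for $p$-groups. In the other direction, Kojman and Shelah used club guessing to rule out universal models in regular $\lambda$ with $\mu^+<\lambda<\mu^{\aleph_0}$, first for stable unsuperstable theories \cite{kojsh92} and then for groups \cite{kojsh}. It follows that for $n\geq2$ there is a universal $p$-group for purity in $\aleph_n$ if and only if $2^{\aleph_0}\leq\aleph_n$ \cite[3.9]{maz}. There is always one in $\aleph_0$ \cite{hema}.

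Below $\aleph_\omega$ this leaves $\aleph_1$. The continuum hypothesis CH gives a universal group. If CH fails and there is a club guessing sequence on $\omega_1$, there is none (\cite[3.3]{kojsh}, \cite[3.10]{maz}). These results leave open whether a universal group in $\aleph_1$ implies CH, as the pattern in the other $\aleph_n$ suggests. We show that it does not, and that it puts no bound on the continuum.

\textbf{Theorem \ref{main}.}
\textit{Assume \textup{GCH} and let $\kappa\geq\aleph_2$ be regular. There is a cardinal preserving forcing extension in which $2^{\aleph_0}=\kappa$ and each of the following classes has a universal model of cardinality $\aleph_1$ with respect to pure embeddings: abelian $p$-groups, separable abelian $p$-groups, and torsion modules over any countable Dedekind domain of the ground model.}

On the negative side we find an obstruction that does not use club guessing.

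\textbf{Theorem \ref{neg}.}
\textit{If there is a universal abelian $p$-group for purity of cardinality $\aleph_1$, then there is a non-meager set of reals of cardinality $\aleph_1$.}

These two theorems complete the answer to Fuchs' problem below $\aleph_\omega$ (Corollary \ref{spectrum}). For instance, there can be universal $p$-groups in $\aleph_1$ and $\aleph_3$ and none in $\aleph_2$. The method also applies in the first-order setting of \cite{kuma}, where universal models are obtained from Galois-stability. Corollary \ref{fo} gives a universal Horn class of modules which has a universal model in $\aleph_1<2^{\aleph_0}$, although it has $2^{\aleph_0}$ types over a countable model. We prove nothing new about $\lambda\geq\aleph_\omega$.

The closest earlier results are the following. Shelah \cite{sh100} showed that a universal linear order in $\aleph_1$ is consistent with $2^{\aleph_0}=\aleph_2$. Shelah \cite{sh175a} and Mekler \cite{mek} obtained universal graphs, and universal models in other classes with strong amalgamation properties, by ccc forcing. Shelah \cite[\S4]{sh552} has consistency results below the continuum for separable $p$-groups when the embeddings need not be pure. For pure embeddings one has to destroy club guessing, which ccc forcing does not do. A countable support iteration, on the other hand, cannot make the continuum larger than $\aleph_2$.

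We therefore use an iteration with finite conditions and side conditions. Several of its ingredients are borrowed. Sending elements to Cohen generic targets comes from \cite{sh100}. Reserving almost disjoint sets of targets for different embeddings comes from \cite{sh175a}. Adding clubs by finite conditions is due to Baumgartner \cite{bau}, and side conditions that act on many coordinates are due to Asper\'o and Mota \cite{asmo}. The bound on order types in Definition \ref{draft} is taken from Asper\'o \cite{asp}. The new points are the linear algebra of Section 3 and the amalgamation argument of Section 4.3, which proceeds by induction along $\omega_1$ rather than along the iteration.

Section 2 collects background. Section 3 studies finite approximations to embeddings. Section 4 constructs the forcing. Section 5 derives the results on universal models.

\section{Preliminaries}

Our references are \cite{fuchs} for abelian groups and \cite{baju} for forcing and sets of reals.

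\subsection{Modules}

\begin{defin}
A member $U$ of a class of modules is a \emph{universal model of cardinality $\lambda$} if $|U|=\lambda$ and every member of the class of cardinality at most $\lambda$ embeds purely in $U$.
\end{defin}

Let $R$ be a countable discrete valuation ring with prime element $p$ and field of fractions $Q$. A submodule $M\subseteq N$ is pure if and only if $p^nN\cap M=p^nM$ for all $n$. Finitely generated torsion modules have finite length. For $R=\mathbb{Z}_{(p)}$ the torsion modules are the abelian $p$-groups, and a $p$-group $G$ is \emph{separable} if $\bigcap_np^nG=0$. We write $M[r]=\{x\in M: rx=0\}$.

\begin{nota}\label{not}
For each countable discrete valuation ring we fix the following objects.
\begin{itemize}
\item $D=(Q/R)^{(\omega_1\times\omega)}$, and $D_\beta=(Q/R)^{(\beta\times\omega)}$ for $\beta<\omega_1$.
\item A function $\sigma:D\to D$ with $p\sigma(d)=d$ and $\sigma[D_\beta]\subseteq D_\beta$ for all $\beta$.
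\item Surjections $e_\beta:\omega\to D_\beta[p]$.
\item $\Delta[\beta,n]=\{y\in D^\omega: y(k)\in D_\beta\text{ for all }k<n\}$.
\end{itemize}
\end{nota}

Each $D_\beta$ is countable and divisible, and $D_0=0$. Every torsion module of cardinality at most $\aleph_1$ embeds in $D$, since its injective hull does.

\subsection{Set theory}

A countable ordinal $\gamma$ is \emph{indecomposable} if it is a power of $\omega$. In that case a finite union of sets of ordinals of order type less than $\gamma$ has order type less than $\gamma$. We fix a large regular $\chi$. The \emph{height} of a countable $N\prec H(\chi)$ is $N\cap\omega_1$. It is indecomposable. Stronger forcing conditions are smaller.

\begin{fact}[\cite{cush}]\label{prep}
Assume \textup{GCH} and let $\kappa\geq\aleph_2$ be regular. There is a $\sigma$-closed $\aleph_2$-cc forcing extension in which \textup{CH} holds, $2^{\aleph_1}=\kappa$, and any fewer than $\kappa$ functions $\omega_1\to\omega_1$ are eventually dominated by a single function.
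\end{fact}

In this extension, given fewer than $\kappa$ clubs of $\omega_1$, there is a club which is contained in each of them modulo a countable set. To see this, dominate their next-element functions and take the closure points of the dominating function.

As usual, $\non(\mathcal M)$ is the least cardinality of a non-meager set of reals.

\begin{fact}[Bartoszy\'nski, see {\cite[\S2.4]{baju}}]\label{ed}
If $\mathcal F\subseteq\omega^\omega$ and $|\mathcal F|<\non(\mathcal M)$, then there is $g\in\omega^\omega$ which agrees with each member of $\mathcal F$ at only finitely many places.
\end{fact}

\section{Finite approximations to embeddings}

In this section $R$ is a countable discrete valuation ring. A \emph{filtered module} is a torsion module $G$ of cardinality at most $\aleph_1$ together with submodules $G=G^0\supseteq G^1\supseteq\cdots$. The main example is $G^n=p^nG$. Our goal is a homomorphism $f$ from $G$ into a fixed small submodule of $D^\omega$ such that $z\in G^n$ if and only if $f(z)\rest n=0$.

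\subsection{Assignments}

\begin{defin}
A \emph{presentation} of a filtered module $G$ consists of the following.
\begin{enumerate}
\item An increasing continuous chain $\{G_\beta:\beta<\omega_1\}$ of countable submodules with union $G$ and $G_0=0$. We put $G[\beta,n]=G_\beta+G^n$ and $\overline{G}_\beta=\bigcap_nG[\beta,n]$.
\item Generators $\{x_i:i\in\Lambda\}$ of $G$, where $\Lambda\subseteq\omega_1$ and $x_i\in G_i$, and a well-order $\lhd$ of $\Lambda$. We require that $\sum_{j\lhd i}Rx_j$ contains $px_i$ but not $x_i$, and that each $\overline G_\beta$ is generated by a $\lhd$-initial segment.
\end{enumerate}
The \emph{level} $\ell(i)$ is the least $\beta$ with $x_i\in\overline G_\beta$. We name the elements of $G$ so that $G_\beta\setminus\{0\}\subseteq\beta\times\omega$.
\end{defin}

Every filtered module has a presentation. Non-zero torsion modules have simple submodules, so the chain of the $\overline G_\beta$ can be refined to a continuous well-ordered chain with simple factors. Choose a generator for each factor, and give the generators distinct and sufficiently large indices.

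Fix representatives for $R/pR$, including $0$. Each $z\in G$ is uniquely a finite sum $\sum t_ix_i$ with coefficients among these representatives. Let $\supp(z)=\{i:t_i\neq0\}$. Then $z\in\overline G_\beta$ if and only if $\ell(i)\leq\beta$ for all $i\in\supp(z)$.

Call $J\subseteq\Lambda$ \emph{closed} if $\supp(px_i)\subseteq J$ for all $i\in J$. Unions of closed sets are closed. By induction on $\lhd$, every finite set is contained in a finite closed set, and for closed $J$ we have
\[H_J:=\sum_{i\in J}Rx_i=\{z:\supp(z)\subseteq J\}.\]

\begin{defin}
An \emph{assignment} is a function $u$ from a finite closed set $J$ to $D[p]^\omega$. It determines a homomorphism $f_u:H_J\to D^\omega$ by the recursion
\[f_u(x_i)=\sigma\circ f_u(px_i)+u(i).\]
Let $B\subseteq\omega_1$. We say that $u$ is \emph{correct at $B$ up to $m$} if for all $\beta\in B$, $n\leq m$ and $z\in H_J$,
\[z\in G[\beta,n]\iff f_u(z)\in\Delta[\beta,n].\]
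It is \emph{correct at $B$} if this holds for every $m$.
\end{defin}

The recursion is legitimate because the only relation of $x_i$ over the earlier generators is the value of $px_i$. If $u\subseteq u'$, then $f_u\subseteq f_{u'}$. The $n$-th coordinate of $f_u$ depends only on the $n$-th coordinates of the $u(i)$.

\begin{lemma}\label{ext}
Let $B\subseteq\omega_1$ be finite with $0\in B$, and let $u$ be an assignment on $J$ which is correct at $B$. Suppose that $i\notin J$, that $J\cup\{i\}$ is closed, and that $b$ is the least member of $B$ with $b\geq\ell(i)$. For $v\in D_b[p]^\omega$ let $u_v=u\cup\{(i,v)\}$.

If $u_v$ is correct at $B$ up to $m$, then there is $t\in D_b[p]^{<\omega}$ extending $v\rest m$ such that $u_{v'}$ is correct at $B$ for every $v'\in D_b[p]^\omega$ extending $t$.
\end{lemma}

\begin{proof}
Write $x=x_i$, $H=H_J$, $H'=H+Rx$ and $f=f_u$. Every element of $H'\setminus H$ is a unit multiple of an element of $x+H$, so correctness has to be checked only on $x+H$. As $px\in H\cap\overline G_b$, we have $f(px)\in D_b^\omega$. Hence choosing $v(n)$ amounts to choosing the $n$-th coordinate of the image of $x$ among all $d\in D_b$ with $pd=f(px)(n)$.

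We first show that if $u_v$ is correct up to $n$, then $v(n)$ can be changed so that it is correct up to $n+1$. Let $\beta_0\leq b$ be the least member of $B$ such that $G[\beta_0,n+1]$ contains an element $z_0=x+h$ with $h\in H$. Since $pz_0\in H$, correctness of $u$ gives $f(pz_0)(n)\in D_{\beta_0}$. Choose $d_0\in D_{\beta_0}$ with $pd_0=f(pz_0)(n)$. If $\beta_0$ has a predecessor $\beta^-$ in $B$, choose it so that moreover
\[d_0\notin D_{\beta^-}+\{f(h')(n):h'\in H\}.\]
This is possible. The solutions form a coset of $D_{\beta_0}[p]$, which has infinite length modulo $D_{\beta^-}$, whereas $H$ has finite length.

Since $h=z_0-x\in G[b,n+1]$, we have $d_0-f(h)(n)\in D_b$. So we can choose $v(n)$ such that $f'=f_{u_v}$ satisfies $f'(z_0)(n)=d_0$. Let $\beta\in B$ and $z=z_0+h'$ with $h'\in H$. If $\beta<\beta_0$, then $z\notin G[\beta,n+1]$ and $f'(z)(n)\notin D_\beta$. If $\beta\geq\beta_0$, then $z_0\in G[\beta,n+1]$, and $f'(z_0)\in\Delta[\beta,n+1]$ by correctness up to $n$ and the choice of $d_0$. So the required equivalence for $z$ follows from the one for $h'$.

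Since $H'$ has finite length, there is $m'\geq m$ with $H'\cap G[\beta,m']=H'\cap\overline G_\beta$ for all $\beta\in B$. Change $v$ at the places in $[m,m')$ so that $u_v$ is correct up to $m'$, and let $t=v\rest m'$.

Let $v'$ extend $t$, and put $f'=f_{u_{v'}}$. Consider $\beta\in B$ and $z=x+h$ with $h\in H$. If $z\notin\overline G_\beta$, then $z\notin G[\beta,m']$ and $f'(z)\notin\Delta[\beta,m']$, so both sides of the equivalence fail for all $n\geq m'$. If $z\in\overline G_\beta$, then $\beta\geq b$ because $i\in\supp(z)$. Thus $h\in\overline G_\beta$ and $f'(z)=f'(x)+f(h)\in D_\beta^\omega$, so both sides hold for all $n$.
\end{proof}

\subsection{Plans}

A plan is a finite code for an assignment. Its definition does not mention $G$.

\begin{defin}
A \emph{plan} $w$ consists of three finite sets.
\begin{enumerate}
\item A set of countable ordinals, called \emph{marks}, which contains $0$.
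\item A set of \emph{gaps} $(\ell,b)$, where $b$ is the least mark with $b\geq\ell$.
\item A set of \emph{promises} $(i,b,\alpha)$, where $b$ is a mark and $i,b<\alpha<\omega_1$. We call $i$ the \emph{index} and $\alpha$ the \emph{height}. Distinct promises have distinct indices and distinct heights.
\end{enumerate}
A plan \emph{extends} $w$ if it contains these three sets. A mark, gap or promise is \emph{below} $\beta>0$ if its entries are less than $\beta$. The objects of $w$ below $\beta$ form the plan $w\rest\beta$. For a promise $\pi$ of height $\alpha$, the plan $w_\pi$ is $w\rest\alpha$ together with $\pi$.

We say that $w$ \emph{respects} $\delta$ if $\delta$ is a mark, every gap with $\ell<\delta$ is below $\delta$, and every promise with $i<\delta$ is below $\delta$.
\end{defin}

\begin{remark}\label{union}
Suppose that $w$ respects $\delta$. Then no promise of $w$ has height $\delta$. If $w'$ is a plan below $\delta$ which extends $w\rest\delta$, then $w\cup w'$ is a plan. It respects every $\varepsilon<\delta$ that $w'$ respects and every $\varepsilon\geq\delta$ that $w$ respects.
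\end{remark}

Now fix a presented filtered module $G$ and reals $c_\alpha\in\omega^\omega$ for $\alpha<\omega_1$.

\begin{defin}
A plan $w$ is \emph{well formed} if the indices of $w\rest\beta$ form a closed subset of $\Lambda$ for every $\beta$, and $(\ell(i),b)$ is a gap for every promise $(i,b,\alpha)$. Its \emph{assignment} then sends $i$ to $e_b\circ c_\alpha$. The plan is \emph{sound} if it is well formed and its assignment is correct at its marks.
\end{defin}

\begin{remark}\label{marks}
If $w$ is sound, so are $w\rest\beta$ and $w_\pi$. If $i,b<\beta$ for all promises $(i,b,\alpha)$ of $w$, then the domain of its homomorphism lies in $G_\beta$ and the range lies in $D_\beta^\omega$. So correctness at such a $\beta$ is automatic.
\end{remark}

We will have to enlarge the lower part of a plan after an initial segment of $c_\alpha$ has been fixed. The next notions ensure that this does not spoil that initial segment.

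\begin{defin}\
\begin{enumerate}
\item The \emph{trace} of an assignment $u$ on $J$ is
\[\Tr(u)=\{(g,f_u(z)\rest n): n<\omega,\ z\in H_J,\ g\in z+G^n\}.\]
\item A finite set $E\subseteq\Tr(u)\cap(G_\beta\times D_\beta^{\leq m})$ \emph{describes $u$ at $(\beta,m)$} if for each $n\leq m$ the module $H_J\cap G[\beta,n]$ is generated by elements $z$ such that $(g,f_u(z)\rest n)\in E$ for some $g\in z+G^n$.
\item Let $\pi$ be a promise of $w$ of height $\alpha$, and let $\beta\leq\alpha$. We say that $\pi$ is \emph{$(\beta,m)$-robust in $w$} if the following holds. Whenever a plan $w'$ is obtained from $w_\pi$ by adding objects below $\beta$, and $w'\rest\alpha$ is sound, then $w'$ is well formed and its assignment is correct at its marks up to $m$.
\end{enumerate}
We apply \textup{(1)} and \textup{(2)} to well formed plans through their assignments.
\end{defin}

If $u$ is correct at $\beta$, then some $E$ describes it at $(\beta,m)$, because submodules of $H_J$ are finitely generated. Whether $E$ does so depends only on the first $m$ coordinates of the $u(i)$. A $(\beta,m)$-robust promise remains so when objects below $\beta$ are added to the plan.

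\begin{lemma}\label{wit}
Suppose that $w_\pi$ is sound, that $\beta>0$ is one of its marks, and that $E$ describes it at $(\beta,m)$. Let the plan $\hat w$ be obtained from $w$ by adding objects below $\beta$. If $\hat w\rest\beta$ is well formed and $E\subseteq\Tr(\hat w\rest\beta)$, then $\pi$ is $(\beta,m)$-robust in $\hat w$.
\end{lemma}

\begin{proof}
Let $w'$ be as in the definition of robustness. It is the union of the sound plans $w_\pi$ and $w'\rest\beta$, so it is well formed. Let $H$ and $H_0$ be the modules generated by the indices of these two plans, and let $f:H+H_0\to D^\omega$ be the homomorphism of $w'$. We have $H_0\subseteq G_\beta$ and $f[H_0]\subseteq D_\beta^\omega$. So correctness at the marks $\geq\beta$ is inherited from $w_\pi$.

Let $\varepsilon<\beta$ be a mark, $n\leq m$, $z\in H$ and $h\in H_0$. If $z\notin G[\beta,n]$, then $z+h\notin G[\beta,n]$ and $f(z+h)\notin\Delta[\beta,n]$. Hence the same is true with $\varepsilon$ in place of $\beta$.

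If $z\in G[\beta,n]$, there is $z'\in H_0$ with $z-z'\in G^n$ and $f(z)\rest n=f(z')\rest n$. Indeed, this holds for a set of generators because $E\subseteq\Tr(w'\rest\beta)$, and so it holds in general by linearity. The required equivalence for $z+h$ now follows from the one for $z'+h\in H_0$.
\end{proof}

\section{The forcing}

By Fact \ref{prep} we may work under the following assumption.

\begin{hypothesis}\label{hyp}
\textup{CH} holds and $\kappa=2^{\aleph_1}$ is regular. For any fewer than $\kappa$ clubs of $\omega_1$ there is a club contained in each of them modulo a countable set.
\end{hypothesis}

\subsection{The construction}

By recursion on $\xi<\kappa$ we will choose:
\begin{itemize}
\item a set $I_\xi\subseteq\xi$, written as the union of an increasing continuous chain $\{I_\xi(\delta):\delta<\omega_1\}$ of countable sets;
\item a countable discrete valuation ring $R_\xi$, and a $\PP_{I_\xi}$-name $\dot G_\xi$ for a presented filtered $R_\xi$-module;
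\item an unbounded set $A_\xi\subseteq\omega_1$ and a club $C_\xi\subseteq\omega_1$.
\end{itemize}
A set $I\subseteq\kappa$ is \emph{full} if $I_\xi\subseteq I$ for all $\xi\in I$. Each $I_\xi$ will be full. We first define the poset $\PP_I$ for a full $I$, given the choices for $\xi\in I$. It adds reals $c_\alpha$, which are the unions of the approximations $s(\alpha)$ below.

\begin{defin}\label{draft}
A \emph{draft on $I$} is a tuple $\dd=(s,Z,\gamma,w)$ with the following properties.
\begin{enumerate}
\item[(D1)] $s$ is a finite partial function from $\kappa$ to $\omega^{<\omega}$.
\item[(D2)] $Z$ and $\gamma$ are functions on the same finite subset of $\omega_1\setminus\{0\}$. Each $Z_\delta$ is a subset of $I$, and $\gamma_\delta$ is a countable indecomposable ordinal with $\otp(Z_\delta)<\gamma_\delta$. If $\delta<\varepsilon$ are in the domain, then $\gamma_\delta<\varepsilon$.
\item[(D3)] If $\xi\in Z_\delta$, then $\delta\in C_\xi$ and $I_\xi(\delta)\subseteq Z_\delta$.
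\item[(D4)] $w$ is a finite partial function on $I$ whose values are plans. If $\xi\in Z_\delta\cap\dom w$, then $w(\xi)$ respects $\delta$.
\item[(D5)] If $w(\xi)$ has a promise of height $\alpha$, then $\alpha\in A_\xi\cap\dom s\cap\dom Z$ and $I_\xi(\alpha)\subseteq Z_\alpha$. We say that this promise is \emph{located at} $(\xi,\alpha)$.
\end{enumerate}
We write $\dd'\leq\dd$ if $\gamma'\supseteq\gamma$, and $s'(\alpha)\supseteq s(\alpha)$, $Z'_\delta\supseteq Z_\delta$ and $w'(\xi)\supseteq w(\xi)$ whenever the right-hand sides are defined. For a full $I'$, the draft $\dd\rest I'$ is obtained by restricting $w$ to $I'$ and intersecting each $Z_\delta$ with $I'$.

A draft $\dd$ \emph{forces $\varphi$ at $\xi$} if every member of $\PP_{I_\xi}$ extending $\dd\rest I_\xi$ forces $\varphi$. Here the notions of Section 3 refer to $\dot G_\xi$ and the reals $c_\alpha$. A \emph{condition} is a draft which forces at each $\xi\in\dom w$ that $w(\xi)$ is sound. The set of conditions on $I$ is $\PP_I$, and $\PP=\PP_\kappa$.
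\end{defin}

Whatever a draft forces at $\xi$ is forced by its extensions, and restrictions of conditions are conditions. We use superscripts, as in $w^{\dd}$, for the components of a draft. Promises with different locations are regarded as different.

We now make the choices. The sets $A_\xi$ have to satisfy a strong form of almost disjointness. For $\alpha\in A_\zeta$ and $\alpha'\in A_{\zeta'}$ write
\[(\zeta,\alpha)\to(\zeta',\alpha')\quad\text{if}\quad \zeta'\in I_\zeta(\alpha)\text{ and }\alpha'>\alpha.\]
Let $T_\xi$ be the closure of $\{\xi\}\times A_\xi$ under $\to$. The second coordinate of a pair is called its height. We maintain the following.
\begin{enumerate}
\item[$(*)$] The heights occurring in $T_\xi$ form a non-stationary set. For all $\xi,\eta$ there is a least $\rho(\xi,\eta)<\omega_1$ such that no two distinct members of $T_\xi\cup T_\eta$ have the same height above $\rho(\xi,\eta)$.
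\end{enumerate}

There are $\kappa$ tuples that could be drafts. So there are $\kappa^{\aleph_1}=\kappa$ candidates for a triple consisting of a subset of $\kappa$ of size at most $\aleph_1$, a countable ring, and a name for a subset of $\omega_1$ built from $\aleph_1$ such tuples. List the candidates so that each occurs $\kappa$ times. If the $\xi$-th consists of a full $I\subseteq\xi$, a discrete valuation ring $R$, and a $\PP_I$-name for a code of a presented filtered $R$-module, we use it as $I_\xi,R_\xi,\dot G_\xi$. Otherwise we let $I_\xi=\emptyset$ and use the zero module over any such ring.

Let $\mathfrak a_\xi$ list $\kappa$, the objects of Notation \ref{not}, and everything chosen so far, including $I_\xi$ with its chain, $\PP_{I_\xi}$ and $\dot G_\xi$. For $\eta<\xi$ let $K_\eta$ be a club of ordinals $\alpha$ such that $\alpha$ is not a height in $T_\eta$ and $\rho(\eta,\zeta)<\alpha$ for all $\zeta\in I_\xi(\alpha)$. By Hypothesis \ref{hyp} we can choose an unbounded non-stationary $A_\xi$ such that:
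\begin{itemize}
\item $A_\xi\setminus K_\eta$ is countable for every $\eta<\xi$;
\item every $\alpha\in A_\xi$ is the height of a countable $N_{\xi,\alpha}\prec H(\chi)$ containing $\mathfrak a_\xi$.
\end{itemize}
Finally, let $C_\xi$ be a club of heights of countable elementary submodels of $H(\chi)$ which contain $\mathfrak a_\xi$ and $A_\xi$.

\begin{lemma}
These choices maintain $(*)$.
\end{lemma}

\begin{proof}
A member of $T_\xi$ is of one of two kinds. Either it lies in $\{\xi\}\times A_\xi$, or it lies in $T_\zeta$ and has height above $\alpha$, for some $\alpha\in A_\xi$ and $\zeta\in I_\xi(\alpha)$. So the heights form a non-stationary set by Fodor's lemma.

For $\alpha\in A_\xi$ we have $I_\xi(\alpha)=I_\xi\cap N_{\xi,\alpha}$. Hence, for $\zeta,\zeta'\in I_\xi(\alpha)$, the ordinal $\alpha$ is not a height in $T_\zeta$, and $\rho(\zeta,\zeta')<\alpha$. The first fact shows that members of different kinds have different heights. The second, applied to the larger of the two $\alpha$, shows that members of the second kind with equal heights are equal. Thus $\rho(\xi,\xi)=0$.

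Given $\eta<\xi$, choose $\alpha_0$ with $A_\xi\setminus\alpha_0\subseteq K_\eta$. Consider members of $T_\xi$ and $T_\eta$ with a common height above $\alpha_0$ and above $\rho(\eta,\zeta)$ for all $\zeta\in I_\xi(\alpha_0)$. By the definition of $K_\eta$, the member of $T_\xi$ is of the second kind, witnessed by some $\alpha$ and $\zeta$. Its height exceeds $\rho(\eta,\zeta)$, whether $\alpha<\alpha_0$ or $\alpha\in K_\eta$. So the two members are equal, and $\rho(\xi,\eta)$ exists.
\end{proof}

\subsection{Basic properties}

\begin{lemma}\label{basic}\
\begin{enumerate}
\item Let $I\subseteq I'$ be full, $\qq\in\PP_{I'}$, $\rr\in\PP_I$ and $\rr\leq\qq\rest I$. Then the componentwise union of $\qq$ and $\rr$ is a condition. So $\PP_I$ is a complete suborder of $\PP_{I'}$.
\item $\PP$ has the $\aleph_2$-cc.
\item Let $\delta$ exceed the ordinals in $\dom\gamma^{\qq}$, in the range of $\gamma^{\qq}$ and in the plans of $\qq\in\PP$. Let $X$ be a countable set such that $Z_\delta=X$ satisfies \textup{(D3)}. Then $\qq$ has an extension with $Z_\delta=X$.
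\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $I$ the plans and the sets $Z_\delta$ of the union are those of $\rr$, and outside $I$ they are those of $\qq$. So the union is a draft. It forces that its plans are sound because it extends $\qq$ and $\rr$.

(2) Given $\aleph_2$ conditions, use CH and apply the $\Delta$-system lemma to the countable sets $\dom s\cup\dom w\cup\bigcup_\delta Z_\delta$. We find two conditions which have the same $\gamma$, and for which $s$, $w$ and each $Z_\delta$ agree on the intersection of their countable sets. As in (1), their union is a condition.

(3) Choose $\gamma_\delta$ large enough and add the mark $\delta$ to the plans at coordinates in $X$. They remain sound by Remark \ref{marks}.
\end{proof}

\begin{defin}
A pair $(N,I)$ is \emph{suitable} if $I$ is full, $N\prec H(\chi)$ is countable, and $N$ contains $\kappa$, the objects of Notation \ref{not}, and the function on $I$ which sends $\xi$ to $I_\xi$ with its chain, $R_\xi$, $\PP_{I_\xi}$, $\dot G_\xi$ and $A_\xi$. Its \emph{height} is $\delta=N\cap\omega_1$. It is \emph{active} in a draft if $\delta\in\dom Z$ and $N\cap I\subseteq Z_\delta$.
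\end{defin}

By (D5), if a draft has a promise located at $(\zeta,\alpha)$, then $(N_{\zeta,\alpha},I_\zeta)$ is suitable and active in it.

For drafts on $I$ we write $\dd'\leq_\delta\dd$ if $\dd'\leq\dd$ holds with one permitted exception: the largest element of $I$, if there is one, may be missing from $Z'_\varepsilon$ for $\varepsilon\geq\delta$. That element belongs to no $I_\xi$ with $\xi\in I$, so $\dd'$ still forces whatever $\dd$ forces at each $\xi\in I$. The exception is needed only for Lemma \ref{dense}.

\begin{lemma}\label{refl}
Let $(N,I)$ be suitable of height $\delta$ and active in a draft $\dd$. Let $\XX\in N$ be a subset of $\PP_I$ which has a member $\qq\leq_\delta\dd\rest I$. Then there are $\rr\in\XX\cap N$ and a draft $\dd*\rr$ extending $\dd$ and $\rr$ such that:
\begin{enumerate}
\item $N\cap I\cap\dom w^{\dd}\subseteq\dom w^{\rr}\subseteq N\cap I$;
\item $\dd*\rr$ agrees with $\dd$ on $s(\alpha)$ for $\alpha\notin N$, on the sets $Z_\varepsilon\setminus I$, and on $w(\xi)$ for $\xi\notin\dom w^{\rr}$;
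\item for $\xi\in\dom w^{\rr}$, its plan at $\xi$ is $w^{\rr}(\xi)\cup w^{\dd}(\xi)$ if $\xi\in\dom w^{\dd}$, and is $w^{\rr}(\xi)$ with some marks $\geq\delta$ added otherwise. In both cases the part below $\delta$ is $w^{\rr}(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=N\cap\dom w^{\qq}$ and $k=|\dom w^{\qq}\setminus F|$. The following properties of $\qq$ have parameters in $N$. Shrinking $\XX$, we assume that all its members have them.
\begin{itemize}
\item $s(\alpha)\supseteq s^{\dd}(\alpha)$ for $\alpha\in N\cap\dom s^{\dd}$, and $\gamma\supseteq\gamma^{\dd}\rest\delta$. The values of $\gamma^{\dd}\rest\delta$ are less than $\delta$ by (D2).
\item $F\subseteq\dom w$ and $|\dom w\setminus F|=k$.
\item For $\xi\in F$, the plan $w(\xi)$ extends $w^{\qq}(\xi)\rest\delta$ and respects every $\varepsilon<\delta$ with $\xi\in Z^{\dd}_\varepsilon$.
\end{itemize}

Let $X=\bigcup_{\varepsilon<\delta}Z^{\dd}_\varepsilon$. By (D2), $\otp(X)<\delta$. We claim that there is $\rr\in\XX\cap N$ such that $\dom w^{\rr}\setminus F$ is disjoint from $X$.

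The set $\dom w^{\qq}\setminus F$ misses every countable set in $N$. By elementarity, $N$ contains a sequence $\{\rr_\iota:\iota<\omega_1\}$ in $\XX$ for which the sets $\dom w^{\rr_\iota}\setminus F$ are pairwise disjoint. Passing to a subsequence in $N$, we may assume that for each $j<k$ the $j$-th elements of these sets increase with $\iota$. The $\iota<\delta$ whose $j$-th element is in $X$ then form a set of order type less than $\delta$. As $\delta$ is indecomposable, some $\iota<\delta$ avoids these $k$ sets. Let $\rr=\rr_\iota$.

Let $\dd*\rr$ be the componentwise union, where for $\xi\in\dom w^{\rr}\setminus\dom w^{\dd}$ we add as marks the $\varepsilon\geq\delta$ with $\xi\in Z^{\dd}_\varepsilon$. The plans of $\rr$ and the function $\gamma^{\rr}$ lie below $\delta$, and each $Z^{\rr}_\varepsilon$ is contained in $N\cap I$. Clause (D2) holds by indecomposability, and (D1), (D3) and (D5) are clear.

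Clause (D4) follows from Remark \ref{union} and two observations. First, $w^{\rr}(\xi)$ respects each $\varepsilon<\delta$ with $\xi\in Z^{\dd}_\varepsilon$, because such a $\xi\in\dom w^{\rr}$ belongs to $F$. Second, a coordinate of $\dom w^{\dd}\setminus\dom w^{\rr}$ is not in $N\cap I$, so it is in no $Z^{\rr}_\varepsilon$.
\end{proof}

\subsection{Amalgamation}

Even when $\dd$ is a condition, $\dd*\rr$ need not be one. The promises of $\dd$ above $\delta$ have to be made to fit $\rr$, by extending the $s(\alpha)$. To find the right extension for a promise at $(\zeta,\alpha)$ we need information on $\dot G_\zeta$. We get it from Lemma \ref{refl} for $(N_{\zeta,\alpha},I_\zeta)$, and this in turn disturbs promises of greater height. The next definition keeps track of the promises that still need repair.

\begin{defin}
A \emph{state} is a pair $(\dd,Y)$, where $\dd=(s,Z,\gamma,w)$ is a draft and $Y$ is a set of promises of $\dd$. Each $\pi\in Y$ comes with an ordinal $\beta(\pi)$, at most its height, and the following hold.
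\begin{enumerate}
\item[(S1)] Distinct members of $Y$ have distinct heights.
\item[(S2)] For each $\xi\in\dom w$, the promises of $w(\xi)$ outside $Y$ have smaller heights than those in $Y$. Moreover, $\dd$ forces at $\xi$ that the plan obtained from $w(\xi)$ by deleting the promises in $Y$ is sound.
\item[(S3)] If $\pi\in Y$ is located at $(\xi,\alpha)$, then $\dd$ forces at $\xi$ that $\pi$ is $(\beta(\pi),|s(\alpha)|)$-robust in $w(\xi)$.
\item[(S4)] If $\pi\in Y$ is located at $(\zeta,\alpha)$, a promise $\pi'$ is located at $(\xi,\alpha')$, and $(\zeta,\alpha)\to(\xi,\alpha')$, then $\pi'\in Y$ and $\beta(\pi')\geq\alpha$.
\end{enumerate}
\end{defin}

The restriction of a state to a full set is a state.

\begin{lemma}\label{repair}
If $(\dd,Y)$ is a state and $\dd$ is a draft on $I$, then $\dd$ has an extension in $\PP_I$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$, for all $I$ at once. If $Y=\emptyset$, then $\dd$ is a condition. Otherwise let $\pi=(i,b,\alpha)\in Y$ have least height, and let $(\zeta,\alpha)$ be its location. Since $\zeta\notin I_\zeta$, the induction hypothesis gives $\qq\leq\dd\rest I_\zeta$ in $\PP_{I_\zeta}$.

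By (S2), $\qq$ forces that $w(\zeta)\rest\alpha$ is sound. By (S3), it forces that $w(\zeta)_\pi$ is well formed and correct up to $|s(\alpha)|$, where $s=s^{\dd}$. By Lemma \ref{ext}, after extending $\qq$ there is $t\in\omega^{<\omega}$ extending $s(\alpha)$ such that $\qq$ forces:
\begin{quote}
for every real $c\supseteq t$, the assignment of $w(\zeta)\rest\alpha$ together with $i\mapsto e_b\circ c$ is an assignment which is correct at the marks of $w(\zeta)\rest\alpha$.
\end{quote}
The parameters $w(\zeta)\rest\alpha$, $i$, $b$, $t$ and $\dot G_\zeta$ lie in $N_{\zeta,\alpha}$. Hence so does the set $\XX$ of members of $\PP_{I_\zeta}$ forcing this statement. Apply Lemma \ref{refl} to $(N_{\zeta,\alpha},I_\zeta)$ and $\XX$. Let $\dd'$ be $\dd*\rr$ with $s(\alpha)$ extended to $t$. It is enough to check that $(\dd',Y\setminus\{\pi\})$ is a state.

Clause (S1) is clear. Clause (S4) persists because the new promises have height less than $\alpha$.

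Clause (S2) holds at $\zeta$ by the choice of $\rr$ and $t$ and by Remark \ref{marks}. At $\xi\in\dom w^{\rr}\subseteq I_\zeta(\alpha)$, the promises in $Y$ are exactly those of height above $\alpha$, by (S4) and the choice of $\pi$. The remaining ones are those of $w^{\rr}(\xi)$, which $\rr$ forces to be sound, so Remark \ref{marks} applies again. The other plans have not changed.

For (S3), let $\pi'\in Y\setminus\{\pi\}$ be located at $(\xi,\alpha')$. By (S1) we have $\alpha'>\alpha$, so $s(\alpha')$ has not changed. The plan at $\xi$ changes only if $\xi\in I_\zeta(\alpha)$. In that case it changes below $\alpha$, and $\alpha\leq\beta(\pi')$ by (S4).
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{amal}
Let $(N,I)$ be suitable of height $\delta$ and active in $\qq\in\PP$, and let $\EE\subseteq\PP_I$. Suppose that for every $\qq'\leq\qq\rest I$ in $\PP_I$ there is a set $\XX\in N$ with $\XX\subseteq\EE$ which has a member $\leq_\delta\qq'$. Then $\qq$ is compatible with a member of $\EE\cap N$.
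\end{lemma}

\begin{proof}
Let $T$ be the closure under $\to$ of $\{(\xi,\alpha):\xi\in N\cap I,\ \alpha\in A_\xi,\ \alpha>\delta\}$. For $\xi,\xi'\in N\cap I$ we have $\rho(\xi,\xi')<\delta$. So distinct members of $T$ have distinct heights.

We prepare the promises located in $T$ in decreasing order of height. Consider a state $(\dd,Y)$ with $\dd\leq\qq$ and an ordinal $\eta$ with $\delta<\eta\leq\omega_1$. Let $W$ be the set of promises of $\dd$ which are located in $T$ and have height at least $\eta$. Call $(\dd,Y,\eta)$ a \emph{stage} if:
\begin{enumerate}
\item[(a)] $Y\subseteq W$, and $\beta(\pi)\geq\eta$ for $\pi\in Y$;
\item[(b)] the implication in (S4) holds for every $\pi\in W$;
\item[(c)] if $\pi\in W\setminus Y$ is located at $(\xi,\alpha)$ and $\beta$ is a mark of $w(\xi)_\pi$, then there is a finite set $E_{\pi,\beta}$ such that $\dd$ forces at $\xi$ that $E_{\pi,\beta}$ describes $w(\xi)_\pi$ at $(\beta,|s(\alpha)|)$.
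\end{enumerate}
The triple $(\qq,\emptyset,\omega_1)$ is a stage.

\underline{Claim:} Let $(\dd,Y,\eta)$ be a stage. Let $(N',I')$ be suitable of height $\delta'<\eta$ and active in $\dd$. Let $Y'$ be the set of promises of $\dd$ of height above $\delta'$ at coordinates in $N'\cap I'$, and suppose that $Y'\subseteq W$. Then in any application of Lemma \ref{refl} to $\dd$ and $(N',I')$ we can choose $\rr$ so that $(\dd*\rr,Y\cup Y')$ is a state, with $\beta(\pi)=\delta'$ on $Y'\setminus Y$. Moreover, (b) and (c) remain true for the members of $W$, with $Y\cup Y'$ in place of $Y$.

To prove this, let $\pi\in Y'\setminus Y$ be a promise at the coordinate $\xi$. By (D4), $\delta'$ is a mark of $w(\xi)_\pi$. We have $E_{\pi,\delta'}\in N'$, by the way the elements of a presented module are named. The given member of $\XX$ forces at $\xi$ that the trace of its own plan at $\xi$ contains $E_{\pi,\delta'}$. So we can shrink $\XX$ in $N'$ and assume that all its members do so, for every such $\pi$. Now apply Lemma \ref{refl}.

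Clause (S1) holds because $Y\cup Y'$ is located in $T$. At a coordinate $\xi\in\dom w^{\rr}$, the promises outside $Y\cup Y'$ are those of $w^{\rr}(\xi)$. The other plans are unchanged, so (S2) holds. No $s(\alpha)$ with $\delta'\leq\alpha<\omega_1$ has changed, and existing plans have changed only below $\delta'$. Hence (S3) persists on $Y$ by (a). It holds on $Y'\setminus Y$ by Lemma \ref{wit}, since $\dd$ forces that $w(\xi)_\pi$ is sound for these $\pi$.

The new promises have height less than $\delta'$. So (b) persists, and (b) implies (S4). Finally, the members of $W\setminus(Y\cup Y')$ belong to unchanged plans, so (c) persists. This proves the claim.

Suppose that at a stage $(\dd,Y,\eta)$ some promise located in $T$ has height less than $\eta$. Let $\pi$ be the highest one, located at $(\zeta,\alpha)$. By Lemma \ref{repair} some member of $\PP_{I_\zeta}$ extends $\dd\rest I_\zeta$. As $\pi\notin Y$, it forces that $w(\zeta)_\pi$ is sound. Extend it to decide, for each mark $\beta$ of $w(\zeta)_\pi$, a set $E_{\pi,\beta}$ which describes $w(\zeta)_\pi$ at $(\beta,|s(\alpha)|)$, where $s=s^{\dd}$.

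That these sets are descriptions can be expressed using the finite sequence $s(\alpha)$, without mentioning $\alpha$ or $c_\alpha$. So the set $\XX$ of members of $\PP_{I_\zeta}$ which force this belongs to $N_{\zeta,\alpha}$. Apply the claim to $(N_{\zeta,\alpha},I_\zeta)$ and $\XX$. Its hypothesis $Y'\subseteq W$ holds because $T$ is closed under $\to$ and $\pi$ was highest. Then $(\dd*\rr,Y\cup Y',\alpha)$ is a stage. Indeed, its set $W$ has only the new member $\pi$, for which (b) holds by the definition of $Y'$ and (c) holds by the choice of $\rr$.

The ordinal $\eta$ decreases at each step. So after finitely many steps we reach a stage $(\dd,Y,\eta)$ at which $W$ contains every promise located in $T$. By Lemma \ref{repair} there is $\qq'\leq\dd\rest I$ in $\PP_I$. Take $\XX$ as in the hypothesis and apply the claim to $(N,I)$. We get $\rr\in\EE\cap N$ and a state whose draft extends $\qq$ and $\rr$. By Lemma \ref{repair} this draft extends to a condition.
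\end{proof}

\begin{cor}\label{proper}
$\PP$ is proper, preserves cardinals and forces $2^{\aleph_0}=\kappa$.
\end{cor}

\begin{proof}
Let $N\prec H(\chi)$ be countable and contain the whole construction. By Lemma \ref{basic}.(3), every condition in $N$ has an extension in which $(N,\kappa)$ is active. Lemma \ref{amal}, applied to further extensions and to dense sets $\EE=\XX\in N$, shows that such a condition is $N$-generic. Together with the $\aleph_2$-cc this gives preservation of cardinals.

The function $s$ of a condition can be extended arbitrarily, so the $c_\alpha$ for $\alpha<\kappa$ are distinct reals. Since $|\PP|=\kappa=\kappa^{\aleph_1}$, there are only $\kappa$ nice names for reals.
\end{proof}

\subsection{The generic embeddings}

\begin{lemma}\label{dense}
Let $\xi<\kappa$, $I=I_\xi\cup\{\xi\}$ and $\qq\in\PP_I$. Let $F,L\subseteq\omega_1$ be finite, and suppose that $\qq$ forces at $\xi$ that $F\subseteq\Lambda$. Then $\qq$ has an extension in $\PP_I$ whose plan at $\xi$ has a promise of index $i$ for each $i\in F$ and a gap with first entry $\ell$ for each $\ell\in L$.
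\end{lemma}

\begin{proof}
Let $\delta$ be largest with $\xi\in Z_\delta$, and let $\delta=0$ if there is no such ordinal. We argue by induction on $\delta$. Adding a plan that has only marks, we may assume that $\xi\in\dom w$. Extending $\qq\rest I_\xi$ and enlarging $F$ and $L$, we may assume that $F$ is forced to be closed, that $\lhd$ and the levels are decided on $F$, and that these levels are in $L$. Note that deleting $\xi$ from some of the sets $Z_\varepsilon$ of a member of $\PP_I$ leaves a condition.

Suppose that $\delta>0$. We first deal with $F\cap\delta$ and $L\cap\delta$. Let $\EE$ be the set of members of $\PP_I$ which satisfy the conclusion for these two sets. As $\delta\in C_\xi$, there is $N$ of height $\delta$ containing $\mathfrak a_\xi$ and $A_\xi$. The pair $(N,I)$ is suitable, and it is active in $\qq$ by (D3).

We check the hypothesis of Lemma \ref{amal}. Given $\qq'\leq\qq$, let $O=\{\varepsilon<\delta:\xi\in Z^{\qq'}_\varepsilon\}$. Delete $\xi$ from $Z^{\qq'}_\varepsilon$ for $\varepsilon\notin O$. Extend the result into $\EE$ by the induction hypothesis, and again delete $\xi$ from $Z_\varepsilon$ for $\varepsilon\notin O$. We obtain a condition $\leq_\delta\qq'$ in
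\[\XX=\{\rr\in\EE:\xi\in Z^{\rr}_\varepsilon\text{ only for }\varepsilon\in O\}.\]
As $O\subseteq C_\xi$, this set is definable from $\mathfrak a_\xi$, $A_\xi$, $O$, $F\cap\delta$ and $L\cap\delta$, without using $C_\xi$. So $\XX\in N$. By Lemma \ref{amal}, $\qq$ has an extension in $\EE$. We replace $\qq$ by it and delete $\xi$ from $Z_\varepsilon$ for $\varepsilon>\delta$.

In either case, the members of $F$ and $L$ that remain to be treated are at least $\delta$. Adding gaps or promises for them cannot violate (D4). Add a very large mark to $w(\xi)$, using Remark \ref{marks}, and then add the required gaps.

We add the missing $i\in F$ in $\lhd$-increasing order, so that the set of indices stays closed. Let $(\ell(i),b)$ be the gap for $i$. Apply Lemma \ref{ext} with $m=0$. Extend $\qq\rest I_\xi$ to decide $t\in\omega^{<\omega}$ such that adding $i\mapsto e_b\circ c$ keeps the assignment correct for every $c\supseteq t$. Choose a sufficiently large $\alpha\in A_\xi\setminus\dom s$. The set $I_\xi(\alpha)=I_\xi\cap N_{\xi,\alpha}$ satisfies (D3), so by Lemma \ref{basic}.(3) we can put $Z_\alpha=I_\xi(\alpha)$. Put $s(\alpha)=t$ and add the promise $(i,b,\alpha)$ to $w(\xi)$. The result is a condition.
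\end{proof}

\begin{theorem}\label{filt}
Assume Hypothesis \ref{hyp} and let $R$ be a countable discrete valuation ring. In the extension by $\PP$ there is a submodule $S\subseteq D^\omega$ of cardinality $\aleph_1$ with the following property. For every filtered $R$-module $G$ there is a homomorphism $f:G\to S$ such that, for all $z\in G$ and $n<\omega$,
\[z\in G^n\iff f(z)\rest n=0.\]
\end{theorem}

\begin{proof}
Let $S$ be the least submodule of $D^\omega$ which contains $e_\beta\circ c_\alpha$ for all $\alpha,\beta<\omega_1$ and is closed under $y\mapsto\sigma\circ y$.

Given $G$, choose a presentation and code it by a subset of $\omega_1$. By the $\aleph_2$-cc, the code has a $\PP_I$-name for a full $I$ with $|I|\leq\aleph_1$. We may assume that this name is forced to code a presented filtered $R$-module. As $I$ is bounded in $\kappa$, the module $G$ is the value of some $\dot G_\xi$.

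The plans at $\xi$ of the conditions in the generic filter are sound and form a directed family. Let $f$ be the union of their homomorphisms. It is defined on all of $G$ by Lemmas \ref{dense} and \ref{basic}.(1), and its values lie in $S$. The displayed equivalence is correctness at the mark $0$.
\end{proof}

\section{Universal models of cardinality $\aleph_1$}

\subsection{Torsion modules}

\begin{theorem}\label{main}
Assume \textup{GCH} and let $\kappa\geq\aleph_2$ be regular. There is a cardinal preserving forcing extension in which $2^{\aleph_0}=\kappa$ and each of the following classes has a universal model of cardinality $\aleph_1$ with respect to pure embeddings: abelian $p$-groups, separable abelian $p$-groups, and torsion modules over any countable Dedekind domain of the ground model.
\end{theorem}

\begin{proof}
Force as in Fact \ref{prep} and then with $\PP$. By Corollary \ref{proper}, cardinals are preserved and $2^{\aleph_0}=\kappa$.

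Let $R$ be a countable discrete valuation ring of the ground model, and let $S$ be as in Theorem \ref{filt}. Let $U_0$ be the torsion submodule of $S\cap\prod_nD[p^{n+1}]$, and let $U=U_0\oplus D$.

Given a torsion module $G$ of cardinality at most $\aleph_1$, apply Theorem \ref{filt} with $G^n=p^nG$. We have $p^{n+1}f(z)(n)=f(p^{n+1}z)(n)=0$, so $f$ maps into $U_0$. Every $y\in p^nU_0$ satisfies $y\rest n=0$. Hence $f(z)\in p^nU_0$ implies $z\in p^nG$. It follows that $(f,g):G\to U$ is a pure embedding for any embedding $g:G\to D$. If $\bigcap_np^nG=0$, then $f$ itself is a pure embedding into $U_0$, and $\bigcap_np^nU_0=0$. Taking $R=\mathbb Z_{(p)}$ gives the two statements on $p$-groups.

A torsion module over a countable Dedekind domain, which we take not to be a field, is the direct sum of its countably many primary components. Each component is a torsion module over a localization, which is a discrete valuation ring. A direct sum of pure embeddings is pure. So the direct sum of the modules $U$ for these localizations is universal.
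\end{proof}

\subsection{A first-order class}

As in \cite{kuma}, $\K^T$ is the class of models of a theory of modules $T$ with pure embeddings. Let $R_0$ be the commutative ring $\mathbb F_p[r_1,r_2,\dots]/(r_mr_n:m,n\geq1)$. Let $T$ be the theory of $R_0$-modules with the axioms
\[r_{n+1}x=0\to r_nx=0\qquad\text{and}\qquad\sum_{k=1}^nr_kx_k=0\to\bigwedge_{k=1}^nr_kx_k=0\qquad(n\geq1).\]
This theory is universal Horn. Its models are closed under direct sums, so $\K^T$ has joint embedding and amalgamation by \cite[\S3]{kuma}.

\begin{cor}\label{fo}
In the extension of Theorem \ref{main}, the class $\K^T$ has a universal model of cardinality $\aleph_1$ and is not $\aleph_1$-Galois-stable.
\end{cor}

\begin{proof}
For an $\mathbb F_p$-space $V$ with subspaces $V=V^0\supseteq V^1\supseteq\cdots$, let
\[M(V)=V\oplus\bigoplus_{n\geq1}V/V^n.\]
Here $r_n$ projects $V$ onto $V/V^n$ and kills the other summands. This is a model of $T$. Every model $M$ has this form: take for $V$ a complement of $\sum_nr_nM$, with $V^n=V\cap M[r_n]$.

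Suppose that $V\subseteq V_1$ and $V_1^n\cap V=V^n$ for all $n$. We claim that $M(V)$ is pure in $M(V_1)$. Given $k$, there is a linear retraction $V_1\to V$ which maps $V_1^n$ into $V^n$ for $n\leq k$. It is built by downward induction on $n$, extending from $V_1^{n+1}$ to $V_1^{n+1}+V^n$ and then to $V_1^n$. It induces a retraction $M(V_1)\to M(V)$ commuting with $r_1,\dots,r_k$, where on the summands with $n>k$ we use any retraction. A $pp$-formula mentions only finitely many $r_n$, so the claim follows.

Let $S$ be given by Theorem \ref{filt} for $R=\mathbb Z_{(p)}$. Put $V_1=S[p]\oplus D[p]$ and $V_1^n=\{(y,d):y\rest n=0\}$. Every $V$ of cardinality at most $\aleph_1$ embeds in $V_1$ so that $V_1^n\cap V=V^n$. Hence $M(V_1)$ is universal.

Finally, filter $\mathbb F_p^{(\omega)}\subseteq\mathbb F_p^\omega$ by the vanishing of the first $n$ coordinates. Each $y\in\mathbb F_p^\omega$ is determined by the elements $r_ny$ of the countable pure submodule $M(\mathbb F_p^{(\omega)})$. So there are $2^{\aleph_0}>\aleph_1$ Galois-types over this submodule, and also over its direct sum with a model of cardinality $\aleph_1$.
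\end{proof}

\subsection{Non-existence}

The results of this subsection are proved in ZFC. Like Kojman and Shelah \cite{kojsh}, we measure divisibility modulo the members of a filtration. To avoid club guessing we compare two elements with each other.

Order $\omega\times\omega$ coordinatewise. The case distinction in the next lemma is modeled on the description of $\non(\mathcal M)$ in \cite{hmm}.

\begin{lemma}\label{chains}
Assume $\non(\mathcal M)>\aleph_1$, and let $\mathcal C$ be a family of at most $\aleph_1$ chains in $\omega\times\omega$. Then there is a sequence $\{(m_k,n_k):k<\omega\}$, strictly increasing in both coordinates, which meets each member of $\mathcal C$ in a finite set.
\end{lemma}

\begin{proof}
\underline{Case 1:} Any $\aleph_1$ members of $\omega^\omega$ are eventually dominated by one function. We may ignore the chains whose first coordinates are bounded. Each of the others has finite vertical sections. So there is a strictly increasing $g$ such that each of them contains only finitely many of the points $(k,g(k))$.

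\underline{Case 2:} There is an unbounded family $\mathcal H$ of $\aleph_1$ strictly increasing functions. For $h\in\mathcal H$ and $k<\omega$, the points $(h(k)+j,2h(k)-j)$ with $j\leq h(k)$ form an antichain. For $C\in\mathcal C$ let $f_{C,h}(k)$ be the unique $j$ whose point lies in $C$, or $0$ if there is none.

Let $g$ be given by Fact \ref{ed} for the functions $f_{C,h}$. Choose $h\in\mathcal H$ with $g(k)\leq h(k)$ for infinitely many $k$. For these $k$ take the points $(h(k)+g(k),2h(k)-g(k))$. Each $C$ contains only finitely many of them. Both coordinates tend to infinity, so a subsequence is as required.
\end{proof}

\begin{theorem}\label{neg}
If there is a universal abelian $p$-group for purity of cardinality $\aleph_1$, then there is a non-meager set of reals of cardinality $\aleph_1$.
\end{theorem}

\begin{proof}
Suppose that $U$ is universal and $\non(\mathcal M)>\aleph_1$. Write $U$ as the union of an increasing continuous chain of countable subgroups $U_\alpha$. For $y\in U$ let $h_\alpha(y)=\sup\{n:y\in U_\alpha+p^nU\}\leq\omega$. This is non-decreasing in $\alpha$. So for $y,y'\in U$ the set
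\[C_{y,y'}=\{(h_\alpha(y),h_\alpha(y')):\alpha<\omega_1\}\cap(\omega\times\omega)\]
is a chain. Let $\{(m_k,n_k):k<\omega\}$ be given by Lemma \ref{chains} for these chains.

Let $P$ be the torsion subgroup of $\prod_n\bigoplus_{\beta<\omega_1}\langle a_{n,\beta}\rangle$, where $a_{n,\beta}$ has order $p^{n+1}$. For each limit $\delta<\omega_1$ fix a strictly increasing cofinal map $\eta_\delta:\omega\to\delta$, and put
\[z_\delta=\sum_kp^{m_k}a_{m_k,\eta_\delta(k)},\qquad z'_\delta=\sum_kp^{n_k}a_{n_k,\eta_\delta(k)}.\]
Let $G$ be a pure subgroup of $P$ of cardinality $\aleph_1$ containing all $a_{n,\beta}$, $z_\delta$ and $z'_\delta$. Write it as the union of an increasing continuous chain of countable subgroups $G_\alpha$. Let $f:G\to U$ be a pure embedding. There is a club $K$ of $\alpha$ such that:
\begin{enumerate}
\item $G_\alpha$ contains $a_{n,\beta}$ for all $n$ and all $\beta<\alpha$, and its elements are supported on these generators;
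\item $f[G_\alpha]\subseteq U_\alpha$;
\item for $y\in U_\alpha$ and $n<\omega$, if $y+p^nU$ meets $f[G]$, then it meets $f[G_\alpha]$.
\end{enumerate}
By (2), (3) and purity, for $\alpha\in K$ and $z\in G$ we have $z\in G_\alpha+p^nG$ if and only if $f(z)\in U_\alpha+p^nU$.

Let $\delta$ be a limit point of $K$. Let $\alpha\in K\cap\delta$, and let $k$ be least with $\eta_\delta(k)\geq\alpha$. The sum of the first $k$ terms of $z_\delta$ lies in $G_\alpha$, and the remainder lies in $p^{m_k}P\cap G=p^{m_k}G$. On the other hand, the coordinate at $a_{m_k,\eta_\delta(k)}$ vanishes on $G_\alpha+p^{m_k+1}G$ but not on $z_\delta$. Hence $h_\alpha(f(z_\delta))=m_k$. In the same way $h_\alpha(f(z'_\delta))=n_k$.

As $\alpha$ tends to $\delta$, infinitely many $k$ occur. So $C_{f(z_\delta),f(z'_\delta)}$ contains infinitely many of the points $(m_k,n_k)$, a contradiction.
\end{proof}

We can now state the full answer to Fuchs' problem for $p$-groups below $\aleph_\omega$. Only the last clause is new.

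\begin{cor}\label{spectrum}
Let $\Sigma$ be the set of $n<\omega$ such that there is a universal abelian $p$-group for purity of cardinality $\aleph_n$.
\begin{enumerate}
\item $0\in\Sigma$, and \textup{CH} implies $1\in\Sigma$.
\item For $n\geq2$, $n\in\Sigma$ if and only if $2^{\aleph_0}\leq\aleph_n$.
\item Assume \textup{GCH} and let $\kappa\geq\aleph_2$ be regular. Each of $1\in\Sigma$ and $1\notin\Sigma$ holds in some cardinal preserving extension with $2^{\aleph_0}=\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) and (2) see \cite{hema} and \cite[3.6, 3.9]{maz}. One half of (3) is Theorem \ref{main}. For the other half, force Martin's axiom with $2^{\aleph_0}=\kappa$. Then $\non(\mathcal M)=\kappa$, and Theorem \ref{neg} applies.
\end{proof}

Our model has universal $p$-groups for all primes at once, and the obstruction of Theorem \ref{neg} does not depend on the prime either. We do not know whether this is unavoidable.

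\begin{question}
Is it consistent that there is a universal abelian $p$-group for purity of cardinality $\aleph_1$ for one prime $p$ but not for another?
\end{question}

\end{document}
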